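# A short proof of global well-posedness for thermodynamically refined moisture dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hittmeir, Klein, Li and Titi proved that a warm-cloud model with prescribed velocity and moisture-dependent heat capacities has a unique global strong solution, which is nonnegative and bounded. We give a short proof based on one linear estimate, one contraction argument and one maximum principle. The De Giorgi iteration for the temperature is replaced by comparison with $2-1/\psi$, where $\psi$ is a short-time solution of a quadratic heat equation. The proof also covers compressible velocities and the critical Prodi–Serrin exponents.

## 1. The theorem

Let $\Omega=\Omega'\times(p_1,p_0)$, where $\Omega'\subset\mathbb R^2$ is a smooth bounded domain and $0<p_1<p_0$. Its faces are $\Gamma_0=\{p=p_0\}$, $\Gamma_1=\{p=p_1\}$ and the lateral face $\Gamma_\ell$. We write $n$ for the outer normal, $\nabla=(\partial_x,\partial_y,\partial_p)$ and $e_3=(0,0,1)$. Fix any final time $t_*<\infty$.

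The velocity $\mathbf v=(\mathbf v_h,\omega)$ is given. The unknown $U=(U_T,U_v,U_c,U_r)=(T,q_v,q_c,q_r)$ consists of the temperature and the mixing ratios of vapor, cloud water and rain. Put
$$
P_j=\partial_t-\operatorname{div}(A_j\nabla),\qquad
A_j=\operatorname{diag}\Big(\mu_j,\ \mu_j,\ \nu_j\Big(\frac{gp}{R_d\bar T(p)}\Big)^2\Big),\qquad
\sigma(p)=\frac{Vp}{R_d\bar T(p)} .
$$
The system of [1], with evaporation exponent $\beta=1$ as in the theorem there, is
$$
P_jU_j=f_j(U)-\mathbf v_j(U)\cdot\nabla U_j,\qquad
\partial_nU_j=\alpha_j(b_j-U_j)\ \text{ on }\partial\Omega,\qquad U(0)=U^0. \tag{1}
$$
The drifts and sources are
$$
\begin{aligned}
\mathbf v_T&=\mathbf v+\frac{c_lVq_r}{\widetilde C}\,e_3, &
f_T&=\frac{\widetilde R}{\widetilde C}\,\frac{\omega}{p}\,T+\frac{L(T)}{\widetilde C}(S_{cd}-S_{ev}),\\
\mathbf v_v&=\mathbf v, & f_v&=S_{ev}-S_{cd},\\
\mathbf v_c&=\mathbf v, & f_c&=S_{cd}-S_{ac}-S_{cr},\\
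\mathbf v_r&=\mathbf v+\sigma e_3, & f_r&=S_{ac}+S_{cr}-S_{ev}-\sigma' q_r,
\end{aligned}
$$
where $L(T)=L_0-(c_l-c_{pv})(T-T_{\rm ref})$ and
$$
\begin{aligned}
\widetilde R&=\frac{R_d+R_vq_v}{1+q_v+q_c+q_r}, & \widetilde C&=c_{pd}+c_{pv}q_v+c_l(q_c+q_r),\\
S_{ev}&=C_{ev}\widetilde R\,T\,q_r^+(q_{vs}-q_v)^+, & S_{cd}&=C_{cd}(q_v-q_{vs})q_c+C_{cn}(q_v-q_{vs})^+,\\
S_{ac}&=C_{ac}(q_c-q_{ac}^*)^+, & S_{cr}&=C_{cr}q_cq_r .
\end{aligned}
$$

The standing assumptions are those of [1], with the smoothness made explicit.

- The physical constants are positive, except that $q_{ac}^*$ may vanish. Also $c_l>c_{pv}$, so $L(0)>0$.
- The profile $\bar T$ is positive and Lipschitz on $[p_1,p_0]$. (A bound on $\bar T'$ is used tacitly in [1].)
- The saturation ratio $q_{vs}(p,T)\ge0$ is measurable, is Lipschitz in $T$ uniformly in $p$, and vanishes for $T\le0$ and for $T\ge T_{\rm crit}$. In particular it is bounded.
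- The boundary data $\alpha_j,b_j\ge0$ are Lipschitz on $[0,t_*]\times\Gamma$ for each face $\Gamma$, and $\alpha_j=0$ on $\Gamma_1$. No compatibility at the edges is required.

A *strong solution* is a solution of (1) whose components lie in
$$
L^\infty((0,t_*)\times\Omega)\cap L^2(0,t_*;H^2)\cap H^1(0,t_*;L^2).
$$
It is understood that the denominators $\widetilde C$ and $1+q_v+q_c+q_r$ stay away from zero. This is automatic for nonnegative solutions.

**Theorem.** *Suppose that*
$$
\mathbf v\in L^s(0,t_*;L^m(\Omega)),\qquad 3<m\le\infty,\qquad \frac2s+\frac3m\le1, \tag{2}
$$
*and that $U^0\in (H^1\cap L^\infty)^4$ is nonnegative. Then (1) has a unique strong solution on $[0,t_*]$. If $M\ge1$ bounds $q_{vs}$ and all $U_j^0$ and $b_j$, then*
$$
0\le q_v\le M,\qquad 0\le q_c\le Me^{\lambda_ct},\qquad 0\le q_r\le Me^{\lambda_rt},\qquad 0\le T\le(1+M)\,2^{1+t/\tau}.
$$
*The positive constants $\lambda_c,\lambda_r,\tau$ depend on the initial data only through $M$.*

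Since $t_*$ is arbitrary, the solution is global.

## 2. Previous work and what is new

The best previous result is Theorem 1 of Hittmeir, Klein, Li and Titi [1]. It gives existence, uniqueness, nonnegativity and boundedness under the following additional hypotheses:

- $2/s+3/m<1$;
- $\operatorname{div}\mathbf v=0$ in $\Omega$ and $\mathbf v\cdot n=0$ on $\partial\Omega$;
- $\mathbf v\in L^\infty(0,t_*;L^2)$ and $\mathbf v_h\in L^2(0,t_*;H^1)$.

The same authors had treated constant thermodynamic coefficients in [2, 3]. Later papers [4–6] couple the refined model to compressible flow and obtain local or small-data results. To my knowledge, [1] contains the only previous proof of its theorem.

That proof takes local existence and the moisture bounds from [2], which uses Stampacchia's method and Alikakos iteration. It then proves energy estimates for the moisture and the temperature, and nonnegativity of the temperature. It bounds the temperature by a De Giorgi iteration following [7]. Finally it estimates vertical and horizontal derivatives separately, using boundary computations from [3].

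The present proof uses no lemma from these papers. It is simpler in two ways.

1. **Global existence comes before the pointwise bounds.** After projection of the unknowns onto an explicit box, the system has linear growth. The linear estimate that gives local existence then gives global existence too. No separate energy or derivative estimates for the nonlinear system are needed.
2. **All eight pointwise bounds come from one maximum principle.** The difficult one is the upper bound on $T$, because $f_T$ contains $\omega T$ with $\omega$ unbounded. We obtain a bounded supersolution by using the local existence lemma a second time (Lemma 4). There is no iteration over levels or exponents.

The additional hypotheses listed above are never used, so the theorem is also more general.

The general devices are classical. Invariant boxes appear in [8], and the signs of the sources are exploited in [1, 2]. Taking a bounded concave function of a solution of a superlinear equation is an idea I know from Brezis, Cazenave, Martel and Ramiandrisoa [9]. Linear theory on the cylinder is developed in [2]. We prove what we need of it in Lemma 2, by J.-L. Lions' Galerkin argument and a reflection.

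## 3. Notation and standard facts

Throughout, $I=[t_0,t_1]\subset[0,t_*]$, and the positive constants $c,C$ do not depend on $I$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_I$ for the norm of $L^2(I\times\Omega)$.

The space $X(I)=L^2(I;H^2)\cap H^1(I;L^2)$ is contained in $C(I;H^1)$. We use the norms
$$
\begin{aligned}
\|u\|_{X(I)}&=\|u\|_{L^\infty(I;H^1)}+\|u\|_{L^2(I;H^2)}+\|u_t\|_I,\\
\|w\|_{Y(I)}&=\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^2(I;L^6)}.
\end{aligned}
$$
The embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$ give
$$
\|u\|_{Y(I)}+\|\nabla u\|_{Y(I)}\le C\|u\|_{X(I)},\qquad
\|u_1u_2\|_{Y(I)}\le C\|u_1\|_{X(I)}\|u_2\|_{X(I)}. \tag{3}
$$

Decreasing $s$ if necessary, assume $2/s+3/m=1$, so that $2\le s<\infty$. Set
$$
h=1+|\mathbf v|,\qquad \varepsilon(\tau)=\tau^{1/4}+\sup_{|I|\le\tau}\|h\|_{L^s(I;L^m)}.
$$
Then $\varepsilon(\tau)\to0$ as $\tau\to0$. Hölder's inequality gives $\|hw\|\le\|h\|_{L^m}\|w\|^{1-3/m}\|w\|_{L^6}^{3/m}$, and hence
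$$
\|hw\|_I\le\varepsilon(|I|)\,\|w\|_{Y(I)},\qquad
\|uw\|_I\le C\varepsilon(|I|)\,\|u\|_{X(I)}\|w\|_{Y(I)}. \tag{4}
$$
The second inequality is the same computation with exponents $(s,m)=(4,6)$, since $\|u\|_{L^4(I;L^6)}\le C|I|^{1/4}\|u\|_{X(I)}$.

Besides the embedding, extension and trace theorems for Sobolev spaces, we quote only the textbook $H^2$ estimate at a smooth boundary [10, Theorems 4.16 and 4.18].

> **(E)** Let $O$ be a bounded Lipschitz domain, and let $\Sigma$ be a smooth, relatively open part of $\partial O$. Let $A$ be symmetric, Lipschitz and uniformly positive definite. Suppose that $w\in H^1(O)$ weakly solves $-\operatorname{div}(A\nabla w)=f\in L^2(O)$, with $n\cdot A\nabla w=G$ on $\Sigma$ for some $G\in H^1(O)$. Then, for every open $O'\subset O$ with $\overline{O'}\subset O\cup\Sigma$,
> $$\|w\|_{H^2(O')}\le C\big(\|w\|_{H^1(O)}+\|f\|_{L^2(O)}+\|G\|_{H^1(O)}\big).$$

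## 4. Four lemmas

In this section $(P,A,\alpha,b)$ denotes an operator and boundary data of the kind described in Section 1, and $K>0$ is a constant. On each face $n$ is an eigenvector of $A$, so $n\cdot A\nabla u=(n\cdot An)\,\partial_nu$.

**Lemma 1 (maximum principle).** *Let $w\in H^1(I\times\Omega)$, with $w(t)\in H^2$ for a.e. $t$ and $w(t_0)\le0$. Suppose that, almost everywhere where $w>0$,*
$$
Pw\le Kh\,(w+|\nabla w|)\ \text{ in }I\times\Omega,\qquad \partial_nw\le0\ \text{ on }I\times\partial\Omega.
$$
*Then $w\le0$.*

*Proof.* Test with $z=w^+$. The boundary term has a favorable sign, so
$$
\tfrac12\tfrac{d}{dt}\|z\|^2+(A\nabla z,\nabla z)\le K\|hz\|\,(\|z\|+\|\nabla z\|).
$$
Since $h\ge1$, Young's inequality gives $\frac d{dt}\|z\|^2+c\|z\|_{H^1}^2\le C\|hz\|^2$. Integrating over $J=[t_0,t]$ and using (4), we get
$$
\|z\|_{Y(J)}\le C\|hz\|_J\le C\varepsilon(|J|)\,\|z\|_{Y(J)}.
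$$
Thus $z=0$ on $J$ whenever $C\varepsilon(|J|)<1$. Finitely many such steps cover $I$. ∎

**Lemma 2 (linear problem).** *For $f\in L^2(I\times\Omega)$ and $u^0\in H^1$, the problem*
$$
Pu=f,\qquad \partial_nu=\alpha(b-u),\qquad u(t_0)=u^0
$$
*has a unique solution in $X(I)$, and*
$$
\|u\|_{X(I)}\le C\big(\|u^0\|_{H^1}+\|f\|_I+[b]\big). \tag{5}
$$
*Here $[b]$ is the largest of the $W^{1,\infty}([0,t_*]\times\Gamma)$ norms of $b$ over the faces $\Gamma$.*

*Proof.* Uniqueness follows from Lemma 1. With $a=(n\cdot An)\alpha\ge0$, the weak formulation is
$$
(u_t,\varphi)+(A\nabla u,\nabla\varphi)+\int_{\partial\Omega}a(u-b)\varphi=(f,\varphi)\qquad(\varphi\in H^1). \tag{6}
$$

*Existence.* Solve (6) in the span of the first $k$ vectors of an orthonormal basis of $H^1$, starting from the projection of $u^0$. This is a linear system of ordinary differential equations. For its solution put
$$
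E=\|u\|^2+(A\nabla u,\nabla u)+\int_{\partial\Omega}a(u-b)^2.
$$
The trace inequality gives $c\|u\|_{H^1}^2\le E\le C(\|u\|_{H^1}^2+[b]^2)$. Taking $\varphi=u_t$, we find
$$
\begin{aligned}
\|u_t\|^2+\tfrac12E'&=(f+u,u_t)+\int_{\partial\Omega}\Big(\tfrac12a_t(u-b)^2-ab_t(u-b)\Big)\\
&\le\tfrac12\|u_t\|^2+C\big(\|f\|^2+E+[b]^2\big).
\end{aligned}
$$
By Grönwall's inequality, $\|u\|_{L^\infty(I;H^1)}+\|u_t\|_I$ is bounded by the right side of (5), uniformly in $k$. A weak limit obeys the same bound, has initial value $u^0$, and satisfies (6) for a.e. $t$.

*Second derivatives.* Fix such a $t$. On each face, $\alpha(b-u)$ is the trace of a function whose $H^1(\Omega)$ norm is at most $CD$, where $D=\|u\|_{H^1}+[b]$. By extension to $\mathbb R^3$, the half-space trace theorem and a cutoff in $p$, there is $\zeta\in H^2(\Omega)$ with
$$
\partial_n\zeta=\alpha(b-u)\ \text{ on }\Gamma_0,\qquad \zeta=0\ \text{ near }\Gamma_1,\qquad \|\zeta\|_{H^2}\le CD.
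$$
Then $w=u-\zeta$ satisfies
$$
(A\nabla w,\nabla\varphi)=(f_1,\varphi)+\int_{\Gamma_\ell}G\varphi\qquad(\varphi\in H^1), \tag{7}
$$
with $f_1=f-u_t+\operatorname{div}(A\nabla\zeta)$. Here $G$ is an extension of $a(b-u)-n\cdot A\nabla\zeta$ from $\Gamma_\ell$ with $\|G\|_{H^1}\le CD$.

Reflect $w,A,f_1,G$ evenly across $p=p_0$ and $p=p_1$. Even reflection preserves $H^1$ and Lipschitz regularity. Since $A$ is diagonal, (7) holds on each of the three copies of $\Omega$. Adding these identities gives (7) on the cylinder of triple height. The set $\overline\Omega$ meets only the smooth lateral part of the boundary of that cylinder, so (E) yields
$$
\|u\|_{H^2}\le C\big(\|f\|+\|u_t\|+D\big).
$$
Squaring and integrating in time proves (5). ∎

Next consider a system with finitely many components,
$$
P_jU_j=F_j(U),\qquad \partial_nU_j=\alpha_j(b_j-U_j), \tag{8}
$$
where $F(U)$ is a measurable function of time, position, $U$ and $\nabla U$. We use the pointwise condition
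$$
|F(U)-F(W)|\le Kh\,|\nabla(U-W)|+K\big(h(1+|U|+|W|)+|\nabla W|\big)\,|U-W|. \tag{9}
$$

**Lemma 3 (contraction).**

*(a) If two solutions $U,W\in X(I)$ of (8) have the same initial value and satisfy (9), then $U=W$.*

*(b) Suppose that (9) holds for all $U,W$, and that $|F(0)|\le Kh$. For every $N$ there is $\tau>0$ such that (8) has a solution in $X(I)$ whenever $|I|\le\tau$ and the initial value has $H^1$ norm at most $N$.*

*Proof.* Let $\Psi(U)$ solve the linear problems with right side $F(U)$ and the given initial and boundary data. By (3) and (4), the right side of (9) is bounded in $L^2(I\times\Omega)$ by the right side of (10) below. The difference $\Psi(U)-\Psi(W)$ has zero initial value and boundary data $b_j=0$. So (5) gives
$$
\|\Psi(U)-\Psi(W)\|_{X(I)}\le C\varepsilon(|I|)\big(1+\|U\|_{X(I)}+\|W\|_{X(I)}\big)\|U-W\|_{X(I)}. \tag{10}
$$

In (a), both $U$ and $W$ are fixed points of $\Psi$. Apply (10) on successive subintervals of a sufficiently small fixed length.

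In (b), estimate (5) gives $\|\Psi(0)\|_{X(I)}\le R/2$, where $R$ depends on $N$ but not on $I$. Choose $\tau$ with $C\varepsilon(\tau)(1+2R)\le\frac12$. Then $\Psi$ maps the closed ball of radius $R$ in $X(I)$ into itself and is a contraction there. ∎

The next lemma replaces the De Giorgi iteration. Its point is that $2-1/\psi$ is bounded for every $\psi\ge1$, whether or not $\psi$ is bounded.

**Lemma 4 (a bounded barrier).** *Let $0\le u\in X([0,t_*])$ satisfy*
$$
Pu\le Kh\,(1+u+|\nabla u|),\qquad \partial_nu=\alpha(b-u),\qquad u(0)\le M,\qquad b\le M.
$$
*Then $1+u(t)\le(1+M)\,2^{1+t/\tau}$, where $\tau>0$ does not depend on $u$.*

*Proof.* Consider the scalar problem
$$
P\psi=Kh\,(|\nabla\psi|+2\psi^2),\qquad \partial_n\psi=0,\qquad \psi(t_0)=1.
$$
Its right side satisfies (9) with constant $2K$. By Lemma 3(b), there is $\tau>0$ such that it has a solution $\psi\in X(I)$ on every interval $I$ with $|I|\le\tau$. Lemma 1 applied to $1-\psi$ gives $\psi\ge1$.

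Put $\Phi=2-1/\psi$. Then $\Phi\in H^1(I\times\Omega)$. Also $\Phi(t)\in H^2$ for a.e. $t$, because $\psi(t)\in H^2\subset W^{1,4}$. We have
$$
1\le\Phi\le2,\qquad \Phi(t_0)=1,\qquad \partial_n\Phi=0.
$$
Since $\nabla\Phi=\psi^{-2}\nabla\psi$, the chain rule gives
$$
P\Phi=\frac{P\psi}{\psi^2}+\frac{2A\nabla\psi\cdot\nabla\psi}{\psi^3}
\ \ge\ Kh\,(|\nabla\Phi|+2)\ \ge\ Kh\,(|\nabla\Phi|+\Phi).
$$

Suppose that $N\ge1+M$ and $1+u(t_0)\le N$. Then $w=1+u-N\Phi$ satisfies $w(t_0)\le0$ and
$$
Pw\le Kh\,\big(w+|\nabla u|-N|\nabla\Phi|\big)\le Kh\,(w+|\nabla w|).
$$
At boundary points where $w>0$ we have $u>N-1\ge b$, so $\partial_nw=\alpha(b-u)\le0$. Lemma 1 gives $1+u\le N\Phi\le2N$ on $I$.

Starting from $N=1+M$, the bound therefore at most doubles on each time step of length $\tau$. ∎

## 5. Proof of the theorem

### Step 1. A truncated system has a global solution

For $j\in\{v,c,r\}$ let $Q_j(t)=Me^{\lambda_jt}$, where
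$$
\lambda_v=0,\qquad \lambda_c=(C_{cd}+C_{cn})M,\qquad \lambda_r=(C_{ac}+C_{cr})\,Q_c(t_*)+\|\sigma'\|_{L^\infty}.
$$
Let $\widehat U$ be the componentwise projection of $U$ onto the box
$$
B(t)=[0,\infty)\times[0,Q_v(t)]\times[0,Q_c(t)]\times[0,Q_r(t)].
$$
We solve (8) with initial value $U^0$ and
$$
F_j(U)=f_j(\widehat U)-\mathbf v_j(\widehat U)\cdot\nabla U_j. \tag{11}
$$

On $B(t_*)$, the functions $q_r$, $\widetilde R$, $1/\widetilde C$ and the four rates $S_{ev},S_{cd},S_{ac},S_{cr}$ are bounded and Lipschitz in $U$, uniformly in $p$. For $S_{ev}$, note that it vanishes when $T\ge T_{\rm crit}$, so its factor $T$ may be replaced by $\min(T,T_{\rm crit})$.

Since $L$ is affine, each source and drift therefore has the form
$$
f_j=\gamma_0+T(\gamma_1+\omega\gamma_2),\qquad \mathbf v_j=\mathbf v+\gamma_3e_3,
$$
with $\gamma_i$ bounded and Lipschitz on $B(t_*)$, uniformly in $p$. The projection is $1$-Lipschitz and fixes $0$. Hence, for a suitable $K$, the function (11) satisfies (9) for all $U,W$, and
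$$
|\mathbf v_j(\widehat U)|\le Kh,\qquad |F_j(U)|\le Kh\,(1+|T|+|\nabla U_j|). \tag{12}
$$

By (3)–(5) and (12), any solution in $X(I)$ satisfies
$$
\|U\|_{X(I)}\le C\big(1+\|U(t_0)\|_{H^1}\big)+C\varepsilon(|I|)\,\|U\|_{X(I)}.
$$
Fix $\tau_0$ with $C\varepsilon(\tau_0)\le\frac12$. For $|I|\le\tau_0$ the last term can be absorbed, so $1+\|U\|_{H^1}$ grows on $I$ by at most a fixed factor $C_1\ge1$. Thus any solution on $[0,t]\subset[0,t_*]$ satisfies
$$
\|U(t)\|_{H^1}\le N:=C_1^{1+t_*/\tau_0}\big(1+\|U^0\|_{H^1}\big).
$$
Lemma 3(b), with this $N$, now constructs a solution $U\in X([0,t_*])$ in finitely many steps of fixed length.

### Step 2. The solution stays in the box

On the faces of $B(t)$ the sources obey the following inequalities. We use $0\le q_{vs}\le M$, $L(0)>0$ and $Q_j\ge1$.

| Face | Rates on this face | Conclusion |
|---|---|---|
| $T=0$ | $q_{vs}=S_{ev}=0$, $S_{cd}\ge0$ | $f_T\ge0$ |
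| $q_v=0$ | $S_{ev}\ge0\ge S_{cd}$ | $f_v\ge0$ |
| $q_c=0$ | $S_{ac}=S_{cr}=0$, $S_{cd}\ge0$ | $f_c\ge0$ |
| $q_r=0$ | $S_{ev}=S_{cr}=0$, $S_{ac}\ge0$ | $f_r\ge0$ |
| $q_v=Q_v$ | $S_{ev}=0$, $S_{cd}\ge0$ | $f_v\le0=Q_v'$ |
| $q_c=Q_c$ | $S_{ac},S_{cr}\ge0$, $S_{cd}\le(C_{cd}+C_{cn})MQ_c$ | $f_c\le Q_c'$ |
| $q_r=Q_r$ | $S_{ev}\ge0$, $S_{ac}+S_{cr}\le(C_{ac}+C_{cr})Q_cQ_r$ | $f_r\le Q_r'$ |

Let $w$ be any of the seven functions $-U_j$ and $q_j-Q_j$. Then $w(0)\le0$. Wherever $w>0$, the point $\widehat U$ lies on the corresponding face of $B(t)$. There the table, (11) and (12) give
$$
P_jw\le-\mathbf v_j(\widehat U)\cdot\nabla w\le Kh\,|\nabla w|.
$$
Since $0\le b_j\le M$, the boundary condition gives $\partial_nw\le0$ wherever $w>0$ on $\partial\Omega$. Lemma 1 yields $w\le0$.

Therefore $U=\widehat U$. So $U$ solves the original system (1), is nonnegative, and satisfies $q_j\le Q_j$.

### Step 3. The temperature is bounded

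By (12), $P_TT\le Kh\,(1+T+|\nabla T|)$. Lemma 4 gives the stated bound on $T$. Thus $U$ is a strong solution.

### Step 4. Uniqueness

Let $U,W$ be strong solutions of (1), not assumed nonnegative. Both are bounded, and their denominators stay away from zero. The identity $1/x-1/y=(y-x)/(xy)$ and the formulas of Section 1 give
$$
|f_j(U)-f_j(W)|\le Ch\,|U-W|,\qquad |\mathbf v_j(U)-\mathbf v_j(W)|\le C|U-W|,\qquad |\mathbf v_j(U)|\le Ch,
$$
with $C$ depending on the two solutions. Hence the right side of (1) satisfies (9) for this pair, and Lemma 3(a) gives $U=W$. ∎

**Remark.** Our $\tau$ depends on the velocity through the function $\varepsilon$. For incompressible velocities tangent to the boundary, an intermediate proposition of [1] bounds $T$ using only the velocity norm $\|\omega\|_{L^\infty(0,t_*;L^2)}$. That dependence is not part of the theorem of [1] and is not claimed here.
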